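# A short proof of the error estimates for the SAV–MAC scheme for the Cahn–Hilliard–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Li and Shen's error estimates for their linear Crank–Nicolson SAV–MAC scheme. It uses their regularity assumptions and does not need their time-step restriction. The required inf-sup and superconvergence properties of the MAC scheme are proved here. One of their assertions needs a correction: the pressure estimate fails when a nonzero initial velocity is sampled pointwise. We prove this failure, and we prove the estimate for a projected initial velocity. All the other estimates are proved for both choices.

## 1. The scheme and the result

### Setting

Let $\Omega$ be a rectangle and $F(s)=(1-s^2)^2/(4\epsilon_0^2)$. On $\Omega\times[0,T]$ consider
$$
\phi_t+u\cdot\nabla\phi=M\Delta\mu,\qquad \mu=-\lambda\Delta\phi+\lambda F'(\phi),\qquad
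u_t-\nu\Delta u+\nabla p=\mu\nabla\phi,\qquad \operatorname{div}u=0,
$$
with $\partial_n\phi=\partial_n\mu=0$ and $u=0$ on $\partial\Omega$. Put $r=(\int_\Omega F(\phi)+\delta)^{1/2}$, where $\delta>0$. As in [1], assume (time regularity first)
$$
\phi\in W^1_\infty(W^4_\infty)\cap W^3_\infty(W^1_\infty),\quad \mu\in L^\infty(W^4_\infty),\quad
u\in W^3_\infty(W^4_\infty),\quad p\in W^3_\infty(W^3_\infty). \tag{1}
$$
By continuity in time, the $W^4_\infty$ bounds on $\mu$ and $\phi_t$ hold at every time.

The grid has uniform cells of size $h\times k$, and the time step is $\tau=T/N$. Write
$$\ell=\max(h,k),\qquad \varepsilon=\tau^2+h^2+k^2 .$$
Scalars live at cell centres. A *face field* $v=(v_1,v_2)$ has $v_1$ at the midpoints of vertical edges and $v_2$ at the midpoints of horizontal edges, and it vanishes on boundary edges. Continuous functions are identified with their samples.

The centred difference quotients $d_x,d_y$ go from integer to half-integer positions, and $D_x,D_y$ go the other way. Set $\nabla_hq=(D_xq,D_yq)$ on interior edges, and
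$$
\operatorname{div}_hv=d_xv_1+d_yv_2,\qquad \Delta_h=\operatorname{div}_h\nabla_h,\qquad
\mathbb Dv=(d_xv_1,\,D_yv_1,\,D_xv_2,\,d_yv_2).
$$
At a wall node, $D_yv_1$ and $D_xv_2$ are quotients over half a cell, with wall value zero. For example, $D_yv_1(x,0)=2v_1(x,k/2)/k$ on the bottom wall $y=0$.

The discrete inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$ have weight $hk$, halved at wall nodes. Put $\|q\|_1^2=\|q\|^2+\|\nabla_hq\|^2$. Pressures are measured modulo constants. Let $\{q\}$ be the average of $q$ over the two cells adjoining an edge. Then
$$
(\nabla_hq,v)=-(q,\operatorname{div}_hv),\qquad
\nabla_h(qz)=\{q\}\nabla_hz+\{z\}\nabla_hq,\qquad \|v\|\le C\|\mathbb Dv\|. \tag{2}
$$
The adjoint of $\mathbb D$ is $\mathbb D^*\sigma=-(D_x\sigma_1+d_y\sigma_2,\ d_x\sigma_3+D_y\sigma_4)$, and $L=\mathbb D^*\mathbb D$ is the MAC form of $-\Delta$.

In the step from $n$ to $n+1$ we write
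$$
\bar a=\tfrac12(a^{n+1}+a^n),\qquad d_ta=(a^{n+1}-a^n)/\tau,\qquad \tilde a=\tfrac32a^n-\tfrac12a^{n-1}.
$$
For a quantity defined at each step, $|||a|||^2=\tau\sum_{n<N}\|a\|^2$. With $G=F'(\tilde Z)/((F(\tilde Z),1)+\delta)^{1/2}$, the scheme is
$$
\begin{aligned}
&d_tZ=\operatorname{div}_h(M\nabla_hW-\{\tilde Z\}\bar U),\qquad
W=-\lambda\Delta_h\bar Z+\lambda\bar RG,\qquad d_tR=\tfrac12(G,d_tZ),\\
&d_tU+\nu L\bar U+\nabla_hP=\{W\}\nabla_h\tilde Z,\qquad \operatorname{div}_h\bar U=0 .
\end{aligned}\tag{3}
$$
In [1] the transport term is $\bar U_1D_x\tilde Z+\bar U_2D_y\tilde Z$, with each product interpolated to cell centres. This equals $\operatorname{div}_h(\{\tilde Z\}\bar U)-\tilde Z\operatorname{div}_h\bar U$, so (3) is the same scheme.

### Starting values

We take
$$
Z^0=\phi(0),\qquad \|Z^{-1}\|_\infty\le C_0,\qquad
|R^0-r(0)|+\|Z^{-1}-\phi(0)+\tau\phi_t(0)\|_1\le C_0\varepsilon . \tag{4}
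$$
The value $Z^{-1}$ is left unspecified in [1], whose proof treats the first extrapolation as second-order accurate. Condition (4) makes this explicit. One may take $Z^{-1}=\phi(0)-\tau\phi_t(0)$, computing $\phi_t(0)$ from the equation.

For the velocity we consider the *sampled start* $U^0=u(0)$ of [1] and the *projected start* $U^0=\hat u(0)$. Here $\hat u$ is defined by the stationary MAC problem
$$
L\hat u+\nabla_h\hat q=-\Delta u,\qquad \operatorname{div}_h\hat u=0,\qquad(\hat q,1)=0. \tag{5}
$$
The two starts coincide if $u(0)=0$.

### The theorem

The estimates asserted in [1, Theorem 4.6] are:

- **(E1)** $\max_n\big(\|Z^n-\phi^n\|_1+|R^n-r^n|+\|U^n-u^n\|\big)+|||W-\bar\mu|||+|||\nabla_h(W-\bar\mu)|||\le C\varepsilon$.
- **(E2)** $\max_n\big(\|d_x(U_1^n-u_1^n)\|+\|d_y(U_2^n-u_2^n)\|\big)\le C\varepsilon$.
- **(E3)** $\max_n\|D_y(U_1^n-u_1^n)\|\le C(\varepsilon+k^{3/2})$ and $\max_n\|D_x(U_2^n-u_2^n)\|\le C(\varepsilon+h^{3/2})$.
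- **(E4)** $|||P-\bar p|||\le C\varepsilon$.

There it is assumed that $\tau\le C(h+k)$. The "inverse assumption" in the proof of [1, Lemma 4.5] also requires $h\simeq k$, meaning that $h/k$ is bounded above and below. Our references are to the arXiv version of [1].

Constants, including those in $\lesssim$ and $O(\cdot)$, may depend on $\Omega$, $T$, the coefficients, $C_0$ and the norms in (1). They do not depend on $\tau,h,k$.

**Theorem.** *Assume (1) and (4).*

*(a) With the projected start, (E1)–(E4) hold for all $\tau,h,k$.*

*(b) With the sampled start, (E1) and (E2) hold for all $\tau,h,k$, and (E3) holds for all $\tau$ when $h\simeq k$.*

*(c) With the sampled start, (E4) holds if and only if $u(0)\equiv0$. If $u(0)\not\equiv0$, there is a sequence of grids with fixed $k/h$ and $h\to0$ on which $|||P-\bar p|||\gtrsim h$ whenever $\tau\lesssim h$.*

### Previous work and what is new

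The proof in [1] rests on a time-dependent Stokes superconvergence lemma, whose proof is omitted with a reference to Rui and Li [2], and on the inf-sup condition of [2]. It also uses nonlinear estimates from [3], summation by parts in time, and two inductions, one for $\|Z\|_\infty$ and one for $\|\nabla_hZ\|_\infty$. Stationary MAC superconvergence is due to Li and Sun [4] and Rui and Li [2].

I know of no simpler proof of this theorem. Related analyses concern other schemes:

- a nonlinear finite element scheme, without a step restriction [5];
- a BDF2 SAV–MAC scheme with free-slip walls and $C^6$ solutions [6];
- a first-order SAV finite element scheme [7].

Sections 2 and 3 prove (a) completely, and (E1) for both starts. Their only non-elementary input is the solvability of the continuous divergence equation. There are three simplifications.

1. The product rule (2) leaves $\tilde Z$ undifferentiated where it multiplies an error. So no bound on $\|\nabla_hZ\|_\infty$ is needed.
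2. Two stationary projections replace both the time-dependent auxiliary problem and the summation by parts in time.
3. A dual-norm bound on the time difference of the phase error controls the SAV equation directly. One energy inequality then gives (E1), with no cancellation between nonlinear terms.

The removal of the mesh restrictions for this scheme and statement (c) are also new. Section 4 treats the extra initial error caused by sampling, which [1] overlooks. It is not needed for (a).

Some ideas are borrowed. The corrected velocity in Lemma 2 follows [2], and Lemma 1 is a Fortin-type argument. Projecting the initial velocity to control the pressure is known for finite elements [8, 9]. Using one of two bounds according to the relative size of $\tau$ and $\ell$, as in Step 3, is a known device in unconditional error analysis (compare [10]).

## 2. Three linear lemmas

We use the following classical fact [11, Chapter I, §2]. If $Q\in L^2(\Omega)$ has mean zero, there is $w\in H^1_0(\Omega)^2$ with $\operatorname{div}w=-Q$ and $\|\nabla w\|_{L^2}\lesssim\|Q\|_{L^2}$.

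**Lemma 1.** *If $(q,1)=0$, then $\|q\|\lesssim\sup_{v\neq0}(\nabla_hq,v)/\|\mathbb Dv\|$.*

*Proof.* In each variable, let $\Lambda_j$ be the piecewise linear hat functions at the cell centres, extended as constants over the two outer half-cells. Each has integral equal to the mesh width. Hence $Q=\sum q_{ij}\Lambda_i(x)\Lambda_j(y)$ has mean zero. The one-dimensional mass matrices are at least $h/3$ and $k/3$, so $\|q\|\le3\|Q\|_{L^2}$.

Take $w$ as above. Then
$$\|Q\|_{L^2}^2=\int_\Omega\nabla Q\cdot w=(\nabla_hq,v),$$
where, on the interior vertical edge at $x_i$ in row $j$,
$$
v_1=\frac1{hk}\int_\Omega w_1\,\mathbf 1_{|x-x_i|<h/2}\,\Lambda_j(y),
$$
and $v_2$ is defined symmetrically.

Each of these two one-dimensional averaging maps is a contraction from $L^2$ to discrete $L^2$, by Jensen's inequality. Each is also bounded from $H^1_0$ to discrete $H^1_0$. Indeed, two neighbouring averages of $f\in H_0^1$, or an outermost average and $0$, differ by at most $\int_I|f'|$. The intervals $I$ are at most three mesh widths long and have bounded overlap.

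Applying one bound in each variable gives $\|\mathbb Dv\|\lesssim\|\nabla w\|_{L^2}\lesssim\|Q\|_{L^2}$. ∎

**Lemma 2.** *Let $\partial_n\phi=0$ and $u=0$ on $\partial\Omega$, and let $\operatorname{div}u=0$. Define $\hat\phi$ by $(1-\Delta_h)\hat\phi=\phi-\Delta\phi$, and $(\hat u,\hat q)$ by (5). Then*
$$
\|\hat\phi-\phi\|_1\lesssim\ell^2\|\phi\|_{W^4_\infty},\qquad
\|\hat u-u\|+\|\mathbb D\hat u-\nabla u\|+\|\hat q\|\lesssim\ell^2\|u\|_{W^4_\infty}.
$$

*Proof.* Normalize both norms on the right to $1$. Centred quotients of $W^3_\infty$ functions are second-order accurate. Thus
$$(1-\Delta_h)(\hat\phi-\phi)=\operatorname{div}_h(\nabla_h\phi-\nabla\phi)+O(\ell^2),$$
and testing with $\hat\phi-\phi$ gives the first bound.

For the second, put
$$u^\sharp=\Big(u_1-\frac{k^2}8\partial_y^2u_1,\ \ u_2-\frac{h^2}8\partial_x^2u_2\Big).$$
Its normal component vanishes on the walls, so it is a face field. We have $\mathbb Du^\sharp=\nabla u+O(\ell^2)$ at every point. This is clear except at wall nodes. There the correction cancels the quadratic Taylor term:
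$$u_1^\sharp(x,k/2)=\tfrac k2\,\partial_yu_1(x,0)+O(k^3).$$
Also $\mathbb D^*\nabla u=-\Delta u+O(\ell^2)$. So $w=\hat u-u^\sharp$ satisfies
$$
|(\mathbb Dw,\mathbb Dv)+(\nabla_h\hat q,v)|\lesssim\ell^2\|\mathbb Dv\|\quad\text{for all }v,
\qquad \|\operatorname{div}_hw\|\lesssim\ell^2 .
$$
Lemma 1 gives $\|\hat q\|\lesssim\|\mathbb Dw\|+\ell^2$. Taking $v=w$ gives $\|\mathbb Dw\|^2\lesssim\ell^2(\|\mathbb Dw\|+\|\hat q\|)$. Hence $\|w\|+\|\mathbb Dw\|+\|\hat q\|\lesssim\ell^2$. ∎

Both projections are linear, so Lemma 2 also applies to $d_t\phi$ and $d_tu$.

**Lemma 3.** *Every cell function satisfies $\|q\|_\infty\lesssim\min\big(\ell^{-1}\|q\|_1,\ \|q\|_1+\|\Delta_hq\|\big)$.*

*Proof.* Let $q_{xy}$ be the mixed difference quotient at interior nodes. Apply the one-dimensional inequality $\max|f|\lesssim\|f\|+\|Df\|$ in each variable. This gives $\|q\|_\infty\lesssim\|q\|_1+\|q_{xy}\|$.

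Bounding the quotient in the coarser direction by the triangle inequality gives $\|q_{xy}\|\le2\ell^{-1}\|\nabla_hq\|$. Summation by parts gives
$$
\|d_xD_xq\|^2+2\|q_{xy}\|^2+\|d_yD_yq\|^2=\|\Delta_hq\|^2, \tag{6}
$$
which yields the other bound. ∎

## 3. The main argument

Test the four evolution and potential equations in (3) with $W$, $d_tZ$, $2\lambda\bar R$ and $\bar U$. The coupling terms add up to $(\bar U,\nabla_h(W\tilde Z))=0$, and we obtain the energy law
$$
d_t\Big(\tfrac\lambda2\|\nabla_hZ\|^2+\lambda R^2+\tfrac12\|U\|^2\Big)+M\|\nabla_hW\|^2+\nu\|\mathbb D\bar U\|^2=0 .
$$
Also $(Z^n,1)$ is constant. For fixed $\tilde Z$, these identities show that the square linear system of one step has trivial kernel, with $P$ taken modulo constants. So the scheme is uniquely solvable. With the discrete Poincaré inequality, they also give
$$
\max_n\big(\|Z^n\|_1+|R^n|+\|U^n\|\big)+|||\nabla_hW|||\lesssim1. \tag{7}
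$$

Let a star denote evaluation at time $(n+\frac12)\tau$. Define
$$
e=Z-\hat\phi,\quad \rho=R-r,\quad \xi=U-\hat u,\quad \eta=W-\bar\mu,\quad \zeta=\tilde Z-\phi_*,
$$
$$
y_n^2=\lambda\|e^n\|_1^2+|\rho^n|^2+\|\xi^n\|^2,\qquad y_{-1}=0,\qquad b=y_{n+1}+y_n+y_{n-1}+\varepsilon .
$$
For either start, Lemma 2 and (4) give $y_0\lesssim\varepsilon$ and $\|\zeta\|_1\lesssim b$.

In Steps 1 and 2 we consider the time steps $0\le n<m$ and assume
$$
\|Z^n\|_\infty\le K\qquad(-1\le n<m). \tag{8}
$$
Constants in these two steps may depend on $K$. Remainders $O(\varepsilon)$ are measured in $\|\cdot\|$. They come from Lemma 2 and from Taylor's formula under (1).

### Step 1. The error equations

**Phase.** Average the equation $\phi_t=\operatorname{div}(M\nabla\mu-\phi u)$ over the two time levels. The flux lies in $W^3_\infty$ and has zero normal component. Therefore
$$d_t\hat\phi=\operatorname{div}_h(M\nabla\bar\mu-\overline{\phi u})+O(\varepsilon).$$
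Subtracting this from (3) gives
$$
d_te=\operatorname{div}_h(M\nabla_h\eta-J)+O(\varepsilon),\qquad
J=\{\tilde Z\}(\bar U-\bar u)+\{\zeta\}\bar u+O(\varepsilon).
$$
Since $\|J\|\lesssim b$,
$$
|(d_te,q)+M(\nabla_h\eta,\nabla_hq)|\lesssim b\,\|q\|_1\qquad\text{for all }q. \tag{9}
$$

**Nonlinearity.** The difference $F'(\tilde Z)-F'(\phi_*)$ is a combination of $\zeta,\zeta^2,\zeta^3$ with coefficients bounded in $W^1_\infty$. Since $\|\zeta\|_\infty\lesssim1$, the product rule bounds its $\|\cdot\|_1$ norm by $C\|\zeta\|_1$. The midpoint rule gives
$$\Big|(F(\tilde Z),1)-\int_\Omega F(\phi_*)\Big|\lesssim\|\zeta\|+\ell^2.$$
Put $G_*=F'(\phi_*)/r_*$. The denominators of $G$ and $G_*$ are at least $\sqrt\delta$, so
$$
\|G-G_*\|_1\lesssim b,\qquad \|G\|_1\lesssim1. \tag{10}
$$
The second bound follows from (7) and (8).

**Chemical potential.** By the definition of $\hat\phi$,
$$
\eta=\lambda(1-\Delta_h)\bar e+H,\qquad H=\lambda\big(\bar RG-\overline{F'(\phi)}-\bar Z+\bar\phi\big). \tag{11}
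$$
Write
$$\bar RG-\overline{F'(\phi)}=\bar\rho\,G+\bar r(G-G_*)+\big(\bar rG_*-\overline{F'(\phi)}\big).$$
The last term is $O(\tau^2)$ in $W^1_\infty$, so (10) gives $\|H\|_1\lesssim b$. Testing (11) with $\eta$ gives $\|\eta\|^2\lesssim b\|\eta\|_1$. Using (11) once more, we obtain
$$
\|\eta\|_1+\|\Delta_h\bar e\|\lesssim\|\nabla_h\eta\|+b. \tag{12}
$$

**Auxiliary variable.** Since $2r'_*=\int_\Omega G_*(\phi_t)_*$, the midpoint rule gives $2d_tr=(G_*,d_t\hat\phi)+O(\varepsilon)$. Thus
$$2d_t\rho=(G,d_te)+(G-G_*,d_t\hat\phi)+O(\varepsilon).$$
By (9) and (10),
$$
|d_t\rho|\lesssim\|\nabla_h\eta\|+b. \tag{13}
$$

**Velocity.** Average the momentum equation over the two levels and use (5):
$$
d_t\hat u+\nu L\bar{\hat u}+\nabla_h(\bar p+\nu\bar{\hat q})
=\overline{\mu\nabla\phi}+O(\varepsilon)=\{\bar\mu\}\nabla_h\phi_*+O(\varepsilon).
$$
The last equality uses $\overline{ac}-\bar a\bar c=\frac{\tau^2}4d_ta\,d_tc$ and the boundedness of $\mu_t=-\lambda\Delta\phi_t+\lambda F''(\phi)\phi_t$.

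Subtract this from (3), writing $\{\eta\}\nabla_h\tilde Z=\nabla_h(\eta\tilde Z)-\{\tilde Z\}\nabla_h\eta$. The result is
$$
d_t\xi+\nu L\bar\xi+\nabla_h\pi=f,\qquad\operatorname{div}_h\bar\xi=0, \tag{14}
$$
where
$$
\pi=P-\bar p-\nu\bar{\hat q}-\eta\tilde Z,\qquad f=\{\bar\mu\}\nabla_h\zeta-\{\tilde Z\}\nabla_h\eta+O(\varepsilon).
$$
In particular,
$$
\|f\|+\|P-\bar p-\pi\|\lesssim\|\nabla_h\eta\|+b. \tag{15}
$$

### Step 2. One energy inequality

By (11) and (14),
$$
\tfrac12d_t(y^2)\le(d_te,\eta-H)+\bar\rho\,d_t\rho+(f,\bar\xi).
$$
By (9), (12), (13) and (15), the right side is at most
$$-M\|\nabla_h\eta\|^2+Cb(\|\nabla_h\eta\|+b).$$
Hence $d_t(y^2)+M\|\nabla_h\eta\|^2\lesssim b^2$. For $\tau$ below a threshold depending on $K$, the discrete Gronwall inequality gives
$$
\mathcal E_m:=\varepsilon+\max_{n\le m}y_n+\Big(\tau\sum_{n<m}\|\nabla_h\eta\|^2\Big)^{1/2}\le C_K\,\varepsilon. \tag{16}
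$$

### Step 3. The maximum norm

Put $q=e^m-(-1)^me^0$. Then $\|q\|_1\le C\mathcal E_m$. Since $e^{n+1}=2\bar e-e^n$, the function $q$ is an alternating sum of the terms $2\bar e$ over the steps $n<m$. So (12) and Cauchy–Schwarz give $\|\Delta_hq\|\le C_K\mathcal E_m/\tau$.

By Lemma 2, $\|Z^m-\phi^m-q\|_1\le C\ell^2$. Lemma 3 now gives, under (8) and for every $\tau$,
$$
\|Z^m-\phi^m\|_\infty\le C\ell+\min\Big(\frac C\ell,\frac{C_K}\tau\Big)\mathcal E_m, \tag{17}
$$
where $C$ is independent of $K$.

Fix $K=1+C_0+\max|\phi|$. By (16), the right side of (17) is at most $C_K(\tau+\ell)$. There is therefore $c_0>0$ such that, for $\tau+\ell\le c_0$, assumption (8) implies $\|Z^m\|_\infty\le K$. By induction, (8) and (16) hold up to $m=N$.

If $\tau+\ell>c_0$, then (7) already gives $\mathcal E_N\lesssim1\lesssim\varepsilon$. Moreover, (8) holds with a larger fixed $K$. For $\ell>c_0/2$ this follows from (7) and Lemma 3. For $\tau>c_0/2$, apply (17) at most $2T/c_0$ times, enlarging $K$ each time.

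Thus, for both starts and all $\tau,h,k$, estimates (12), (15), (16) and Lemma 2 give **(E1)** and
$$
|||f|||+|||P-\bar p-\pi|||\lesssim\varepsilon. \tag{18}
$$

### Step 4. Velocity gradient and pressure

Suppose $d_tz+\nu L\bar z+\nabla_h\varpi=f$ and $\operatorname{div}_hz^n=0$ for every $n$. Testing with $d_tz$ gives $\|d_tz\|^2+\nu\,d_t\|\mathbb Dz\|^2\le\|f\|^2$. Lemma 1 gives $\|\varpi\|\lesssim\|d_tz\|+\|\mathbb D\bar z\|+\|f\|$. Therefore
$$
\max_n\|\mathbb Dz^n\|+|||\varpi|||\lesssim\|\mathbb Dz^0\|+|||f|||. \tag{19}
$$

For the projected start, $\xi^0=0$, so every $\xi^n$ is divergence free. Applying (19) to (14), and using (18) and Lemma 2, gives **(E4)** and
$$
\max_n\|\mathbb DU^n-\nabla u^n\|\lesssim\varepsilon .
$$
Finally, $\mathbb Du-\nabla u=O(\ell^2)$ except at wall nodes. On the horizontal walls $D_yu_1-\partial_yu_1=O(k)$, and these nodes have total weight $O(k)$. They contribute $O(k^{3/2})$. The vertical walls likewise contribute $O(h^{3/2})$ to $D_xu_2-\partial_xu_2$. This gives **(E2)** and **(E3)**, and proves (a). ∎

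## 4. The sampled start

Let $U^0=u(0)$. We have already proved (E1) and (18). The new feature is that $U^0$ need not be discretely divergence free, and (3) forces $\operatorname{div}_hU^n=(-1)^n\operatorname{div}_hU^0$.

Let $\chi$ be the mean-zero solution of
$$
\Delta_h\chi=\operatorname{div}_h\xi^0=\operatorname{div}_hu^0=\tfrac1{24}\big(h^2\partial_x^3u_1^0+k^2\partial_y^3u_2^0\big)+O(\ell^3). \tag{20}
$$
Testing with $\chi$ gives $\|\nabla_h\chi\|\le\|\xi^0\|\lesssim\ell^2$. By (6), the entries of $\mathbb D\nabla_h\chi$ away from wall nodes have norm $O(\ell^2)$. The fields
$$z^n=\xi^n-(-1)^n\nabla_h\chi$$
are divergence free. They satisfy (14) with pressure $\pi-2(-1)^n\chi/\tau$.

### Proof of (E3) and of (c)

Let $h\simeq k$. By the one-dimensional inequality used in Lemma 3, the horizontal walls contribute at most
$$Ck^{-1}\big(\|D_x\chi\|^2+\|\chi_{xy}\|^2\big)\lesssim h^3$$
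to $\|\mathbb D\nabla_h\chi\|^2$. The vertical walls are treated in the same way. Also $\|\mathbb D(\hat u-u)\|\lesssim h^{3/2}$ at every time, by Lemma 2 and the end of Step 4. Hence $\|\mathbb Dz^0\|\lesssim h^{3/2}$, and (18) and (19) give
$$
\max_n\|\mathbb D(U^n-u^n)\|+|||P-\bar p-2(-1)^n\chi/\tau|||\lesssim\tau^2+h^{3/2}. \tag{21}
$$
This proves (E3).

If $u^0\equiv0$, then (E4) follows from (a). Suppose $u^0\not\equiv0$. Then $\partial_x^3u_1^0\not\equiv0$. Otherwise $u_1^0$ would be quadratic in $x$ and would vanish on both side walls, together with $\partial_xu_1^0=-\partial_yu_2^0$. That would force $u_1^0=0$, and then $u_2^0=0$.

So we can fix a ratio $k/h$ for which $\sigma=\partial_x^3u_1^0+(k/h)^2\partial_y^3u_2^0\not\equiv0$; at most one ratio is excluded. Choose $\theta\in C_c^\infty(\Omega)$ with $\int\sigma\theta\ne0$. By (20),
$$(\chi,\Delta_h\theta)=\frac{h^2}{24}\int_\Omega\sigma\theta+O(h^3).$$
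Thus $\|\chi\|\gtrsim h^2$ for small $h$. Now (21) gives
$$|||P-\bar p|||\ge c\,h^2/\tau-C(\tau^2+h^{3/2})\gtrsim h$$
for $\tau\lesssim h$ and small $h$. This proves (c). ∎

The same alternating term is missing from the time-difference bound in [1, Lemma 4.1].

### Proof of (E2)

On divergence-free face fields, define the norm $|v|_\times=\|d_xv_1\|=\|d_yv_2\|$. Let $A$ be $L$ followed by the orthogonal projection onto these fields. By Lemma 2 and (6), we have $|z^0|_\times\lesssim\ell^2$, and it suffices to show $|z^n|_\times\lesssim\varepsilon$.

The part of $z$ generated by $f$ from zero initial data is covered by (19). The other part is $S^nz^0$, where
$$S=(1-\tfrac{\nu\tau}2A)(1+\tfrac{\nu\tau}2A)^{-1}.$$
We use the standard stability theorem for the Crank–Nicolson method [12]:

> Suppose an operator $A$ on a complex Banach space satisfies $\|s(s+A)^{-1}\|\le B$ for $|\arg s|\le\frac\pi2+\alpha$, where $\alpha>0$. Then the powers of $(1-tA)(1+tA)^{-1}$, $t>0$, are bounded by a constant depending only on $B$ and $\alpha$.

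By a Neumann series, a bound for $\operatorname{Re}s\ge0$ extends to such a sector. The following lemma therefore completes the proof of (b).

**Lemma 4.** *For $\operatorname{Re}s\ge0$, $\ |s(s+A)^{-1}v|_\times\lesssim|v|_\times$.*

*Proof.* We may assume $s\ne0$. Identify a divergence-free field $v=(d_yg,-d_xg)$ with its stream function $g$, defined at the nodes and zero on $\partial\Omega$. Let $X=-D_xd_x$ and $Y=-D_yd_y$ on interior nodes. Then
$$
\|v\|^2=((X+Y)g,g),\qquad |g|_\times^2=(XYg,g),\qquad\|\mathbb Dv\|^2=((X_2+Y_2+2XY)g,g).
$$
Here $X_2$ is the symmetric operator with $(X_2g,g)=\|D_xv_2\|^2$, wall terms included, so $X_2\ge X^2$. Likewise $Y_2\ge Y^2$. All four operators are positive definite, and those acting in $x$ commute with those acting in $y$.

Put $\mathcal X=sX+X_2$ and $\mathcal Y=sY+Y_2$. The stream function $\psi$ of $s(s+A)^{-1}v$ solves
$$(\mathcal X+\mathcal Y+2XY)\psi=sXg+sYg.$$
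By linearity and symmetry, it suffices to treat the right side $sYg$.

Let $\varphi$ solve $(\mathcal X+\mathcal Y)\varphi=sYg$. Test
$$(\mathcal X+\mathcal Y+2XY)(\psi-\varphi)=-2XY\varphi$$
with $\psi-\varphi$ and take real parts. This gives $|\psi-\varphi|_\times\le|\varphi|_\times$, so it remains to bound $|\varphi|_\times$.

Test the equation for $\varphi$ with $\mathcal X\varphi$ and take real parts. Products of commuting positive operators are positive, and $\operatorname{Re}s\ge0$. Hence
$$
\Theta^2:=\|\mathcal X\varphi\|^2+|s|^2|\varphi|_\times^2+\|X_2^{1/2}Y\varphi\|^2\le|s|\,|(Yg,\mathcal X\varphi)|.
$$
We claim that there is a splitting $g=g_1+g_2$ with
$$
\|Yg_1\|+|g_2|_\times+\|X_2^{1/2}g_2\|\lesssim|g|_\times. \tag{22}
$$
Given this,
$$
|(Yg,\mathcal X\varphi)|\le\|Yg_1\|\|\mathcal X\varphi\|+|s||g_2|_\times|\varphi|_\times+\|X_2^{1/2}g_2\|\|X_2^{1/2}Y\varphi\|\lesssim|g|_\times\Theta .
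$$
Thus $|s||\varphi|_\times\le\Theta\lesssim|s||g|_\times$, as required.

To prove (22), expand in eigenvectors of $Y$. For the eigenvalue $\kappa^2$, we must split a function $g$ of $x$ alone so that
$$
\kappa\|g_1\|+\|d_xg_2\|+\kappa^{-1}\|X_2^{1/2}g_2\|\lesssim\|d_xg\|.
$$
If $\kappa h\ge1$, take $g_2=g$ and use $X_2\le4h^{-2}X$.

Otherwise let $j=\lceil1/(\kappa h)\rceil$ and $a=jh\simeq1/\kappa$. Let $\beta=\min(1,(d/a-1)_+)$, where $d$ is the distance to the endpoints. Since $g$ vanishes at the endpoints, Poincaré's inequality on $\{d\le3a\}$ gives
$$a^{-1}\|g-\beta g\|+\|d_x(\beta g)\|\lesssim\|d_xg\|.$$
Extend $\beta g$ by zero, and let $g_2$ be the average of its translates by $0,h,\dots,(j-1)h$. Then $g_2$ vanishes at the first two and the last two nodes, so its wall terms vanish. Its first difference quotient is a difference of two translates of $\beta g$, divided by $a$. Consequently
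$$
a^{-1}\|\beta g-g_2\|+\|d_xg_2\|+a\|X_2^{1/2}g_2\|\lesssim\|d_x(\beta g)\|.
$$
Taking $g_1=g-g_2$ proves (22). ∎
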